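\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\St}{\mathcal{S}}
\newcommand{\Et}{\mathcal{E}}
\newcommand{\cC}{\mathbb{C}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\Vs}{\mathcal{V}}
\newcommand{\Ks}{\mathcal{K}}
\newcommand{\Un}{\mathsf{U}}
\newcommand{\later}{{\blacktriangleright}}
\newcommand{\dlater}{\widehat{\blacktriangleright}}
\newcommand{\lp}{{\rhd}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\Cell}{\mathsf{Cell}}
\newcommand{\RefT}{\mathsf{Ref}}
\newcommand{\ty}{\mathsf{ty}}
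\newcommand{\ret}{\mathsf{ret}}
\newcommand{\wait}{\mathsf{wait}}
\newcommand{\stp}{\mathsf{step}}
\newcommand{\rd}{\mathsf{read}}
\newcommand{\wrt}{\mathsf{write}}
\newcommand{\allc}{\mathsf{alloc}}
\newcommand{\cst}{\mathsf{const}}
\newcommand{\done}{\mathsf{done}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\obs}{\mathrm{obs}}
\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\run}[1]{\langle #1\rangle}
\newcommand{\den}[1]{\llbracket #1\rrbracket}
\newcommand{\val}[1]{\llbracket #1\rrbracket^{\mathrm v}}
\newcommand{\Fmuref}{\mathsf{F}_{\mu,\mathsf{ref}}}
\newcommand{\tofin}{\to_{\mathrm{fin}}}

\begin{document}

\title[A universe that contains itself later]{A universe that contains itself later:\\
higher-order store at every universe level\\ in the topos of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the later modality $\later$ of guarded recursion can reduce the
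size of a type. The topos of trees has a cumulative hierarchy of universes
$\Un_0:\Un_1:\cdots$ such that $\later A$ lies in $\Un_0$ whenever $A$ lies in
any $\Un_i$. In particular $\later\Un_0:\Un_0$. We use this to construct a
presheaf model of dependent type theory in which \emph{every} universe is closed
under general reference types and a monad for state. Types can be stored in the
heap, and the laws of local state hold, including those that discard and
reorder allocations. The previous model of such a theory required an
impredicative universe, supported store in that universe only, and left it in
doubt whether nested universes were possible. As an application we obtain a
typed, computationally adequate denotational semantics for a language with
impredicative polymorphism, recursive types and general references. Finally we
prove that, for any left exact later modality on a Grothendieck topos, L\"ob
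induction is equivalent to the existence of a universe that contains itself
later. The constructions assume inaccessible cardinals, and we show that in the
topos of trees infinitely many are needed.
\end{abstract}

\maketitle

\section{Introduction}

In a language with ML-like references, values of any type may be placed in the
heap. Kripke models of such languages are therefore circular: a type is indexed
by worlds, and a world assigns types to locations. Birkedal, M{\o}gelberg,
Schwinghammer and St{\o}vring~\cite{BMSS} showed that this circle can be closed
by guarded recursion in the topos of trees $\St$. Their model of the language
$\Fmuref$ is operational, in that a type denotes a predicate on syntactic
values. From a domain theory one also expects denotational models, in which
types are objects and programs are morphisms. Here the circularity returns as a
problem of size. Worlds mention a universe of types, so they appear too large to
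be quantified over by the types of that universe.

Sterling, Gratzer and Birkedal~\cite{SGB} overcame this problem by replacing
$\St$ with a model built from realizability, which has an impredicative
universe. They obtained the first model of dependent type theory with an
equational theory of general references. Only types of the impredicative
universe can be stored or returned by a computation. They remark that
higher-order store ``seems to be inherently impredicative'', and that it may
therefore make no sense to close several nested universes under a monad for
state, as programmers in dependently typed languages would wish to do.

In this paper we show that no impredicative universe is needed, and that
infinitely many nested universes can be closed under one such monad
(Theorem~\ref{thm:main}). With a suitable choice of universes, the occurrence of
$\later$ that makes the equation for worlds solvable also makes its solution
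small. This is a general feature of guarded recursion: for Grothendieck toposes,
L\"ob induction is equivalent to a guarded form of
$\kw{Type}:\kw{Type}$ (Theorem~\ref{thm:equiv}).

We first outline the constructions, then compare them with earlier work, and
finally list the contributions.

\subsection{Overview of technical development}

An object of $\St$ is a sequence of sets $X(1)\leftarrow X(2)\leftarrow\cdots$,
and $\later X$ is the shifted sequence $1\leftarrow X(1)\leftarrow\cdots$. Given
a universe $\Un$ in $\St$, one would like to define worlds $W$ and a state monad
by
\begin{equation}\label{eq:naive}
W\cong N\tofin\later[W,\Un],\qquad
(TA)(w)=\prod_{w'\geq w}\Big(H(w')\to L\sum_{w''\geq w'}H(w'')\times A(w'')\Big).
\end{equation}
Here $[W,\Un]$ is the type of functors from $W$ to $\Un$, $H(w)$ is the type of
heaps, and $L$ is the delay monad. For $TA$ to take values in $\Un$, the type
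$W$ should belong to $\Un$. This fails for the usual universe, which consists of
the objects whose components all have size below a fixed inaccessible cardinal.

We let the bound depend on the step index. Take inaccessibles
$\kappa_1<\kappa_2<\cdots$ and call $X$ small if $|X(n)|<\kappa_n$ for every
$n$. The usual type formers preserve smallness, since their value at $n$ depends
only on indices up to $n$. The universe of small objects is not small, because
$\Un(n)$ has $\kappa_n$ elements. But
\[
|(\later\Un)(n+1)|=|\Un(n)|=\kappa_n<\kappa_{n+1},
\]
so $\later\Un$ is small. For the same reason so is $W$. Section~\ref{sec:univ}
carries this out for a whole hierarchy of universes.

Two further points have to be addressed in the model of
Section~\ref{sec:store}. With dependent types, the type of a cell may mention
locations, so it lives over the world that contains the cell. We therefore build
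the category of worlds and its universes together, by induction on the step
index. Also, the monad in \eqref{eq:naive} remembers which cells were allocated.
We use instead a continuation monad whose answers are invariant under embeddings
of heaps. The laws for allocation follow from this invariance.

In Section~\ref{sec:app} we interpret $\Fmuref$ in the resulting type theory. A
polymorphic type is a product over $\Un_0$, which one $\later$ brings back into
$\Un_0$. In Section~\ref{sec:general} we pass from $\St$ to arbitrary
Grothendieck toposes.

\subsection{Related work}

Levy~\cite{Levy} gave a possible-worlds semantics of general references for a
monomorphic language, with syntactic types in the worlds. Semantic worlds were
made possible by stratification~\cite{AAV,Ahmed}, where one already sees the
approximations growing with the index. In those models, and in~\cite{BMSS},
types are predicates on syntax. In~\cite{BST,FTB} they are predicates on an
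untyped domain. Predicates form a complete lattice, so no problem of size
arises.

The closest work is~\cite{SGB}, which isolates the difficulty with
\eqref{eq:naive}. Our model satisfies the four state equations given there, at
all universe levels. It also validates garbage collection and the commutation of
allocations. The latter was obtained by means of univalence in~\cite{SGB24},
again over an impredicative universe. In one respect the model of~\cite{SGB}
gives more: type application is free there, whereas in our interpretation of
$\Fmuref$ it costs a step.

Our universes modify those of Hofmann and Streicher~\cite{HS}. Birkedal and
M{\o}gelberg~\cite{BM} used the latter in $\St$, with a map $\later\Un\to\Un$,
to obtain recursive types as fixed points. We use their technique. The new
ingredient is that the map can lower the universe level. That presheaves over an
internal category inherit guarded recursion is shown in general by Palombi and
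Sterling~\cite{PS}. Our equations follow Plotkin and Power~\cite{PP} and
Staton~\cite{Staton}. Invariance under extension of heaps is used by Kammar,
Levy, Moss and Staton~\cite{KLMS} for references to ground data and pointers.
The treatment of recursive types by counting steps follows M{\o}gelberg and
Paviotti~\cite{MP}.

With $\later$ replaced by the identity, a universe containing itself is
inconsistent~\cite{Coquand,PT}, and polymorphism has no set-theoretic
model~\cite{Reynolds}. One half of Theorem~\ref{thm:equiv} combines the diagonal
argument behind the first of these facts with the usual proof of L\"ob's
theorem. The other half uses the universes of Gratzer, Shulman and
Sterling~\cite{GSS} and a Cantor--Bendixson iteration of the modality, a
viewpoint familiar from scattered toposes~\cite{EJP}.

\subsection{Summary of contributions}

We
\begin{itemize}
\item construct universes in $\St$ for which $\later$ maps every $\Un_i$ into
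$\Un_0$ (Theorem~\ref{thm:resize});
\item give a model of dependent type theory with general references at all
universe levels that satisfies the laws of local state
(Theorem~\ref{thm:main});
\item derive an adequate typed denotational semantics of $\Fmuref$
(Theorem~\ref{thm:adequacy});
\item characterize L\"ob induction in Grothendieck toposes by the existence of a
universe that contains itself later (Theorem~\ref{thm:equiv}), and determine the
large cardinals needed for a local such universe in $\St$
(Proposition~\ref{prop:cardinals}).
\end{itemize}

\section{Universes in the Topos of Trees}\label{sec:univ}

We work in ZFC. In Sections~\ref{sec:univ}--\ref{sec:app} we fix uncountable
strongly inaccessible cardinals $\kappa_{n,i}$, for $n\geq1$ and $i\geq0$,
strictly increasing in the lexicographic order of $(n,i)$. The first index will
count steps and the second universe levels. Write $\Vs_{n,i}$ for the
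Grothendieck universe $V_{\kappa_{n,i}}$. Then
\begin{equation}\label{eq:sizes}
\Vs_{m,i}\subseteq\Vs_{n,i}\quad(m\leq n),\qquad
\Vs_{n,i}\in\Vs_{n,i+1},\qquad
\bigcup_i\Vs_{n,i}\in\Vs_{n+1,0}.
\end{equation}
The last statement holds because the set in question is a countable union of
elements of $\Vs_{n+1,0}$.

\subsection{Towers}

We shall need universes both in $\St$ and in presheaves over a category of
worlds, so we treat the two cases together.

\begin{defi}
A \emph{tower} $\cC$ is a category internal to $\St$, that is, a sequence of
small categories $\cC_1,\cC_2,\dots$ with functors
$(-)^-\colon\cC_{n+1}\to\cC_n$. It is \emph{bounded} if $\cC_n\in\Vs_{n,0}$ for
all $n$.
\end{defi}

An object $c$ of $\cC_n$ has \emph{stage} $|c|=n$, and $c|_m$ denotes its image
in $\cC_m$ for $m\leq n$. We also write $\cC$ for the total category of the
tower. Its objects are those of all the $\cC_n$, taken disjointly. If
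$|d|=m\leq|c|$, a morphism $d\to c$ is a morphism $d\to c|_m$ of $\cC_m$. If
$|d|>|c|$ there is none. Morphisms are composed by truncating to the lowest
stage involved.

For $|c|>1$, the identity of $c^-$ gives a morphism $\rho_c\colon c^-\to c$.
Every morphism is a composite of these and of a morphism within one stage. A
morphism $f\colon d\to c$ with $|d|>1$ has a truncation
$f^-\colon d^-\to c^-$, and
\begin{equation}\label{eq:rho}
\rho_c f^-=f\rho_d,\qquad (\rho_c)^-=\rho_{c^-}.
\end{equation}

If each $\cC_n$ is the terminal category, presheaves on $\cC$ are the objects of
$\St$. For a general tower we regard an object $X$ of $\St$ as the presheaf
$c\mapsto X(|c|)$. Restriction of an element $x$ along $f$ is written
$x\cdot f$, so that $(x\cdot f)\cdot g=x\cdot fg$.

\subsection{Dependent types and the later modality}

We use the standard presheaf model of extensional Martin-L\"of type
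theory~\cite{Hofmann}. A context is a presheaf $\Gamma$. A type over $\Gamma$ is
a presheaf $A$ on its category of elements, with components $A(c,\gamma)$. A term
is a family of elements $t(c,\gamma)\in A(c,\gamma)$ that commutes with
restriction. Substitution is precomposition, and all type formers below commute
with it strictly.

For a type $A$ over $\Gamma$ define
\[
(\later A)(c,\gamma)=
\begin{cases}\{*\}&\text{if }|c|=1,\\ A(c^-,\gamma\cdot\rho_c)&\text{if }|c|>1.\end{cases}
\]
Restriction along $f$ in $\later A$ is restriction along $f^-$ in $A$, or is
trivial when the domain of $f$ has stage $1$. Restriction along $\rho_c$ defines
$\nxt\colon A\to\later A$. A function $g\colon A\to B$, in any context, induces
$\later g\colon\later A\to\later B$. By naturality and \eqref{eq:rho},
\begin{equation}\label{eq:next}
\later g\circ\nxt=\nxt\circ g,\qquad \later(\nxt_A)=\nxt_{\later A}.
\end{equation}

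\begin{lem}\label{lem:fix}
For every $g\colon\later A\to A$ in a context $\Gamma$ there is a unique term
$t$ of type $A$ in that context with $t=g(\nxt\,t)$.
\end{lem}

\begin{proof}
The equation prescribes $t(c,\gamma)$ outright if $|c|=1$, and in terms of
$t(c^-,\gamma\cdot\rho_c)$ otherwise. So exactly one family satisfies it. This
family commutes with restriction along each $f\colon d\to c$, by induction on
$|c|$, using naturality of $g$ and \eqref{eq:rho}.
\end{proof}

\subsection{Stratified universes}

\begin{defi}
A type $A$ over $\Gamma$ is \emph{$i$-small} if $A(c,\gamma)\in\Vs_{|c|,i}$ for
all $c$ and $\gamma$. Let $\Un_i(c)$ be the set of presheaves $B$ on $\cC/c$ such
that $B(f)\in\Vs_{|d|,i}$ for every $f\colon d\to c$. With
$(B\cdot f)(g)=B(fg)$, this defines a presheaf $\Un_i$. Put
$\Un_\infty=\bigcup_i\Un_i$.
\end{defi}

\begin{thm}\label{thm:resize}
Let $\cC$ be a bounded tower.
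\begin{enumerate}
\item Terms of type $\Un_i$ in context $\Gamma$ correspond bijectively, and
naturally in $\Gamma$, to $i$-small types over $\Gamma$. Moreover
$\Un_i\subseteq\Un_{i+1}$, and $\Un_i$ is $(i+1)$-small.
\item The $i$-small types include $0$, $1$, $N$ and $\Omega$. They are closed
under $\Pi$, $\Sigma$, $+$, equality types and subset types.
\item There is a map $\dlater\colon\later\Un_\infty\to\Un_0$ such that
$\dlater(\nxt\,A)=\later A$. In particular $\later A:\Un_0$ for every $i$ and
every $A:\Un_i$.
\end{enumerate}
\end{thm}

In (3), and from now on, we identify small types with terms of a universe by
means of (1).

\begin{proof}
Let $|c|=n$. The slice $\cC/c$ involves only stages up to $n$, so it belongs to
$\Vs_{n,0}$.

(1) A type $A$ corresponds to the term whose value at $(c,\gamma)$ sends
$f\colon d\to c$ to $A(d,\gamma\cdot f)$. A term $t$ corresponds to the type
$(c,\gamma)\mapsto t(c,\gamma)(\id_c)$. These assignments are mutually inverse
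and respect the bounds. An element of $\Un_i(c)$ is a functor on a category in
$\Vs_{n,i}$ with values in $\Vs_{n,i}$, so it belongs to $\Vs_{n,i}$. Thus
$\Un_i(c)\subseteq\Vs_{n,i}$, and $\Un_i(c)\in\Vs_{n,i+1}$ by \eqref{eq:sizes}.

(2) The set $\Omega(c)$ consists of sets of objects of $\cC/c$. An element of
$(\Pi_AB)(c,\gamma)$ is a function assigning to each $f\colon d\to c$ and
$a\in A(d,\gamma\cdot f)$ an element of $B(d,(\gamma\cdot f,a))$, subject to
naturality. As $|d|\leq n$, all these sets lie in $\Vs_{n,i}$. Hence so does the
set of such functions. The other constructions are computed pointwise.

(3) Consider the type over $\later\Un_\infty$ whose value at $(c,B)$ is $\{*\}$
if $n=1$, and is $B(\id_{c^-})$ if $n>1$ and $B\in\Un_\infty(c^-)$. Restriction
along $f$ is given by the action of $f^-$ on $B$. For some $i$ we have
$B(\id_{c^-})\in\Vs_{n-1,i}\subseteq\Vs_{n,0}$. So this type is $0$-small, and we
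let $\dlater$ be the corresponding map. Substituting $\nxt\,A$ for $B$ gives the
definition of $\later A$.
\end{proof}

\begin{cor}\label{cor:rec}
For every $F\colon\Un_0\to\Un_i$, in any context, there is a unique $A:\Un_0$
with $A=\later(F A)$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:fix} to $\dlater\circ\later F\colon\later\Un_0\to\Un_0$ and
use \eqref{eq:next}.
\end{proof}

\begin{exa}
For $FX=(N\tofin X)\to\Un_0$ we obtain a solution of
$X=\later((N\tofin X)\to\Un_0)$ that lies \emph{in} $\Un_0$. Apart from
monotonicity, this is the equation of~\cite[Section~3.3]{BMSS}, with sets of
values replaced by arbitrary small types.
\end{exa}

\section{Dependent Types with General References}\label{sec:store}

\subsection{The equational theory}

For a strong monad $T$ we write $\ret$ for the unit and $x\gets m;m'$ for
sequencing. We consider operations
\begin{align*}
\wait&\colon\later A\to TA, & \allc&\colon\later A\to T(\RefT\,A),\\
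\rd&\colon\RefT\,A\to T(\later A), & \wrt&\colon\RefT\,A\to\later A\to T1,
\end{align*}
and put $\stp=\wait(\nxt\,())$. The types $\RefT\,A$ are to be subtypes of a type
$\Loc$ of locations with an equality test $\doteq$. The equations are as follows,
where bound variables occur only where shown.
\begin{align*}
x\gets\wait\,a;\ \ret(g\,x)&=\wait(\later g\,a)\tag{W1}\\
x\gets m;\ \stp;\ \ret\,x&=\stp;\ m\tag{W2}\\
x\gets\rd\,l;\ \wrt\,l\,x&=\ret\,()\tag{S1}\\
\wrt\,l\,a;\ \rd\,l&=\wrt\,l\,a;\ \ret\,a\tag{S2}\\
\wrt\,l\,a;\ \wrt\,l\,b&=\wrt\,l\,b\tag{S3}\\
l\gets\allc\,a;\ \wrt\,l\,b;\ \ret\,l&=\allc\,b\tag{S4}\\
\allc\,a;\ \ret\,()&=\ret\,()\tag{S5}\\
l\gets\allc\,a;\ \ret(l,\,l\doteq l')&=l\gets\allc\,a;\ \ret(l,\kw{false})\tag{S6}\\
x\gets m;\ y\gets m';\ \ret(x,y)&=y\gets m';\ x\gets m;\ \ret(x,y)\tag{S7}
\end{align*}
In (W2), $m$ is arbitrary. In (S7), each of $m$ and $m'$ is an application of
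$\allc$, $\rd$ or $\wrt$, and if both take a location as argument, the two
locations are assumed distinct.

The state laws (S1)--(S7) mention no steps, because a cell of type $A$ holds an
element of $\later A$. The interface of~\cite{SGB} is recovered by
\[
\kw{new}\,a=\allc(\nxt\,a),\qquad
\kw{set}\,l\,a=\wrt\,l\,(\nxt\,a),\qquad
\kw{get}\,l=(x\gets\rd\,l;\ \wait\,x).
\]
From (W1) and \eqref{eq:next} we get
\begin{equation}\label{eq:wait}
\wait(\nxt\,a)=(\stp;\ \ret\,a),\qquad
(y\gets\wait\,x;\ \ret(\nxt\,y))=(\stp;\ \ret\,x).
\end{equation}
With (W2), (S1) and (S2) this gives
\[
(\kw{set}\,l\,a;\ \kw{get}\,l)=(\stp;\ \kw{set}\,l\,a;\ \ret\,a),\qquad
(x\gets\kw{get}\,l;\ \kw{set}\,l\,x)=\stp.
\]
These are two of the four state equations of~\cite{SGB}. The other two are
instances of (S3) and (S4).

Any set of equations holds in the trivial monad, so we also need a statement of
non-degeneracy. A \emph{$\later$-algebra} is an object $Y$ with a map
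$\theta\colon\later Y\to Y$, and we then write $\delta=\theta\circ\nxt$. Each
$TA$ is one, with $\theta(x)=(m\gets\wait\,x;\ m)$. For $X$ in $\St$, the
\emph{delay type} $LX\cong X+\later LX$ is given by
\[
LX(n)=X(n)+X(n-1)+\dots+X(1)+\{\bot\}.
\]
Its injections are $\eta\colon X\to LX$ and $\theta\colon\later LX\to LX$. By
induction on stages, every map from $X$ to a $\later$-algebra extends uniquely
along $\eta$ to a homomorphism. In particular $\ret$ extends to
$j\colon LX\to TX$.

We can now state the main theorem. Its proof occupies the rest of the section.

\begin{thm}\label{thm:main}
There is a bounded tower $\bW$ whose presheaf model has the following structure,
in addition to that of Theorem~\ref{thm:resize}.
\begin{enumerate}
\item A type $\Loc:\Un_0$ with decidable equality, and a subtype
$\RefT\,A:\Un_0$ of $\Loc$ for every $i$ and every $A:\Un_i$.
\item A strong monad $T$ on types, with $TA:\Un_i$ whenever $A:\Un_i$.
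\item Operations $\wait$ for all types, and $\allc$, $\rd$, $\wrt$ for all
$A:\Un_i$, satisfying {\rm(W1)}, {\rm(W2)} and {\rm(S1)--(S7)}.
\end{enumerate}
This structure is stable under substitution and independent of the level $i$ at
which $A$ is considered. Moreover, $j\colon LX\to TX$ is a monomorphism for
every object $X$ of $\St$.
\end{thm}

For example, let $M=\sum_{A:\Un_0}A\times(A\to TA)$, a type of modules. Then
$\RefT\,M$ lies in $\Un_0$, so a cell of type $M$ can hold a module whose
carrier is $\RefT\,M$.

\subsection{Definition of Kripke worlds}

We define the categories $\bW_n$ by induction on $n$. With them we define a
presheaf $\Loc$ and a natural transformation $\ty\colon\Loc\to\later\Un_\infty$
on the stages up to $n$. This is legitimate because, for $u$ of stage $n$, the
set $\Un_\infty(u)$ depends only on $\bW_1,\dots,\bW_n$. A morphism $v\to w$
should be read as saying that $v$ is a future of $w$.

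\begin{defi}\label{def:worlds}
An object $w$ of $\bW_1$ is a finite set $\Loc(w)$ of natural numbers. A morphism
$f\colon v\to w$ is an injection $\Loc(w)\to\Loc(v)$, written $l\mapsto l\cdot f$.
We put $\ty_w(l)=*$.

An object of $\bW_{n+1}$ is a pair $w=(u,t)$ of an object $u$ of $\bW_n$ and a
function $t\colon\Loc(u)\to\Un_\infty(u)$ such that, for all $l$,
\begin{equation}\label{eq:world}
\nxt(t(l))=\ty_u(l)\qquad\text{and}\qquad t(l)(\id_u)\neq\emptyset.
\end{equation}
A morphism $(u',t')\to(u,t)$ is a morphism $f\colon u'\to u$ of $\bW_n$ such that
$t'(l\cdot f)=t(l)\cdot f$ for all $l$. Truncation forgets the second component.
We put $\Loc(w)=\Loc(u)$, with $\rho_w$ acting as the identity, and $\ty_w=t$.
\end{defi}

The map $\ty$ is natural for morphisms within a stage by their definition. It is
natural for $\rho_w$ by the first condition in \eqref{eq:world}. Suppose the
stages up to $n$ satisfy the bounds. Then
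$\Un_\infty(u)\subseteq\bigcup_i\Vs_{n,i}$, as in the proof of
Theorem~\ref{thm:resize}(1). By \eqref{eq:sizes} it follows that
$\Un_\infty(u)\in\Vs_{n+1,0}$, and hence $\bW_{n+1}\in\Vs_{n+1,0}$. So $\bW$ is a
bounded tower.

The presheaf $\Loc$ is $0$-small. It has decidable equality because its
restriction maps are injective. Define
\[
\RefT\,A=\{\,l:\Loc\mid\ty(l)=\nxt\,A\,\},\qquad \Cell(l)=\dlater(\ty(l)).
\]
Both are $0$-small. For $l:\RefT\,A$ we have $\Cell(l)=\later A$ by
Theorem~\ref{thm:resize}(3).

The next lemma adds a cell to a world. For $A\in\Un_\infty(w)$ we write
$(\later A)(w)$ for the set $A(\rho_w)$, or for $\{*\}$ if $|w|=1$.

\begin{lem}\label{lem:extend}
Let $A\in\Un_\infty(w)$ with $(\later A)(w)\neq\emptyset$, and let
$l\notin\Loc(w)$. There is a world $w[l:A]$ of the same stage, with locations
$\Loc(w)\cup\{l\}$, such that:
\begin{enumerate}
\item the inclusion of locations is a morphism $\iota\colon w[l:A]\to w$, and
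$\ty_{w[l:A]}(l)=\nxt(A\cdot\iota)$;
\item if $f\colon v\to w$, and $l'\in\Loc(v)$ is outside the image of $\Loc(w)$
and satisfies $\ty_v(l')=\nxt(A\cdot f)$, then there is $f'\colon v\to w[l:A]$
with $\iota f'=f$ and $l\cdot f'=l'$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $|w|$. At stage $1$ all injections are morphisms, and there
is nothing to prove. Let $|w|>1$. An element of $(\later A)(w)$ restricts to one
of $(\later(A\cdot\rho_w))(w^-)$. So we can form $u=w^-[l:A\cdot\rho_w]$, with its
morphism $\iota_0\colon u\to w^-$. Define $t\colon\Loc(u)\to\Un_\infty(u)$ by
\[
t(l)=A\cdot\rho_w\iota_0,\qquad t(l_0)=\ty_w(l_0)\cdot\iota_0\quad(l_0\in\Loc(w)),
\]
where $\ty_w(l_0)$ is viewed as an element of $\Un_\infty(w^-)$. The induction
hypothesis gives $\nxt(t(l))=\ty_u(l)$. Also
$\nxt(t(l_0))=\ty_{w^-}(l_0)\cdot\iota_0=\ty_u(l_0)$. The sets $t(l)(\id_u)$ and
$t(l_0)(\id_u)$ receive restriction maps from nonempty sets. Thus
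$w[l:A]=(u,t)$ is a world. By the definition of $t$, the morphism $\iota_0$ is
the truncation of a morphism $\iota$ satisfying (1).

For (2), suppose first that $|v|<|w|$. Then $f=\rho_wf_0$ for some
$f_0\colon v\to w^-$. We apply the induction hypothesis to $f_0$ and compose the
result with $\rho_{w[l:A]}$.

Now suppose $|v|=|w|$. Restricting the assumption along $\rho_v$ gives
$\ty_{v^-}(l')=\nxt(A\cdot\rho_wf^-)$. So there is $g\colon v^-\to u$ with
$\iota_0g=f^-$ and $l\cdot g=l'$. In $\Un_\infty(v^-)$ we have
\[
t(l)\cdot g=A\cdot\rho_wf^-=A\cdot f\rho_v=\ty_v(l'),\qquad
t(l_0)\cdot g=\ty_w(l_0)\cdot f^-=\ty_v(l_0\cdot g).
\]
Hence $g$ is a morphism $v\to w[l:A]$, as required.
\end{proof}

\subsection{Heaps and answers}

A \emph{heap} on $w$ is a family of elements $h(l)\in\Cell(w,l)$, for
$l\in\Loc(w)$. By \eqref{eq:world} every world has a heap. A \emph{state} is a
pair $(w,h)$. A \emph{state morphism} $(v,h')\to(w,h)$ is a morphism
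$g\colon v\to w$ such that $h'(l\cdot g)=h(l)\cdot g$ for all $l\in\Loc(w)$.

We use three operations on heaps.
\begin{itemize}
\item The update $h[l\mapsto a]$ of an existing location.
\item The truncation $h^-$ on $w^-$, given by $h^-(l)=h(l)\cdot\rho_w$.
\item For $a\in(\later A)(w)$ and $l\notin\Loc(w)$, the heap $h\oplus(l\mapsto a)$
on $w[l:A]$. It sends $l$ to $a\cdot\iota$ and each old location $l_0$ to
$h(l_0)\cdot\iota$.
\end{itemize}
By construction, $\rho_w\colon(w^-,h^-)\to(w,h)$ and
$\iota\colon(w[l:A],h\oplus(l\mapsto a))\to(w,h)$ are state morphisms.

Let $\Omega_\St$ be the subobject classifier of $\St$, and let $D=L\Omega_\St$.
Each $D(n)$ is finite. We write $x|_m$ for the restriction of $x\in D(n)$ to
stage $m$.

\begin{defi}
An element $r$ of $R(w)$ assigns to each $f\colon v\to w$ and each heap $h$ on
$v$ an element $r(f,h)\in D(|v|)$, in such a way that
\[
r(fg,h')=r(f,h)|_{|v'|}\quad\text{for every state morphism }g\colon(v',h')\to(v,h).
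\]
Restriction is given by $(r\cdot f)(g,h)=r(fg,h)$. We write $r\run{h}$ for
$r(\id,h)$.
\end{defi}

The pairs $(f,h)$ form a set in $\Vs_{|w|,0}$, because $\bW$ is bounded and
$\Cell$ is $0$-small. Therefore $R:\Un_0$, although $R$ quantifies over heaps
that contain types of every level.

\begin{lem}\label{lem:intoR}
Let $X$ be a presheaf. The formula $\varphi_w(x,h)=\Phi_w(x)\run{h}$ gives a
bijection between maps $\Phi\colon X\to R$ and families of elements
$\varphi_w(x,h)\in D(|w|)$ that are \emph{invariant}, in the sense that
\[
\varphi_v(x\cdot g,h')=\varphi_w(x,h)|_{|v|}
\quad\text{for every state morphism }g\colon(v,h')\to(w,h).
\]
\end{lem}

\begin{proof}
The inverse is given by $\Phi_w(x)(f,h)=\varphi_v(x\cdot f,h)$ for
$f\colon v\to w$.
\end{proof}

Using the lemma, define $\cst\colon D\to R$ and $\theta\colon\later R\to R$ by
\[
\cst(d)\run{h}=d,\qquad \theta(r)\run{h}=\theta(r\run{h^-}),
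\]
where the last expression means $\bot$ at stage $1$. The second family is
invariant because $\theta\colon\later D\to D$ is natural and, by \eqref{eq:rho},
the truncation of a state morphism is a state morphism.

The map $\cst$ is a homomorphism of $\later$-algebras. It is monic because every
world has a heap. Since $\rho_w$ is a state morphism, we also have
\begin{equation}\label{eq:delta}
(\delta r)\run{h}=\delta(r\run{h}).
\end{equation}

\subsection{The monad and its operations}

In the type theory, define
\begin{gather*}
TA=\{\,m:(A\to R)\to R\mid\forall k.\ m(\delta\circ k)=\delta(m\,k)\,\},\\
\ret\,a=\lambda k.\,k\,a,\qquad (x\gets m;\ m')=\lambda k.\,m(\lambda x.\,m'\,k).
\end{gather*}
The condition on $m$ holds for $\ret\,a$ and is preserved by sequencing. So $T$
is a strong submonad of the continuation monad. As $R:\Un_0$, it preserves each
$\Un_i$ by Theorem~\ref{thm:resize}(2).

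Put $\wait\,a=\lambda k.\,\theta(\later k\,a)$. This lies in $TA$, since by
\eqref{eq:next}
\[
\theta\circ\later\delta=\theta\circ\later\theta\circ\nxt
=\theta\circ\nxt\circ\theta=\delta\circ\theta.
\]

The remaining operations are defined by Lemma~\ref{lem:intoR}. We take for $X$
the context consisting of $A:\Un_\infty$, the arguments of the operation, and a
continuation $k$. An element $k$ of a function type at $w$ takes as arguments a
morphism $f\colon v\to w$ and an element $x$ at $v$. We abbreviate $k(\id_w,x)$
to $k(x)$. At a world $w$ we put
\begin{align}
(\rd\,l\,k)\run{h}&=k(h(l))\run{h},\label{eq:read}\\
(\wrt\,l\,a\,k)\run{h}&=k()\run{h[l\mapsto a]},\label{eq:write}\\
(\allc\,a\,k)\run{h}&=k(\iota,l)\run{h\oplus(l\mapsto a)}.\label{eq:alloc}
\end{align}
In \eqref{eq:alloc}, $l$ is any number outside $\Loc(w)$, and
$\iota\colon w[l:A]\to w$ is as in Lemma~\ref{lem:extend}. By part (1) of that
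lemma, $l$ is an element of $\RefT(A\cdot\iota)$ at $w[l:A]$.

\begin{lem}\label{lem:ops}
The right-hand side of \eqref{eq:alloc} does not depend on $l$. The three
families are invariant, and the resulting operations take values in $T$.
\end{lem}

\begin{proof}
Let $g\colon(v,h')\to(w,h)$ be a state morphism. For $\rd$, naturality of $k$
gives
\[
(k\cdot g)(h'(l\cdot g))=k(g,h(l)\cdot g)=k(h(l))\cdot g.
\]
Invariance now follows from the condition defining $R$.

For $\wrt$, note that $g$ is injective on locations. So it is also a state
morphism from $(v,h'[l\cdot g\mapsto a\cdot g])$ to $(w,h[l\mapsto a])$, and the
same condition applies.

For $\allc$, choose any $l\notin\Loc(w)$ and $l'\notin\Loc(v)$. Let
$\iota\colon w[l:A]\to w$ and $\iota'\colon v[l':A\cdot g]\to v$ be the
associated morphisms. Lemma~\ref{lem:extend}(2), applied to $g\iota'$ and $l'$,
gives
\[
g^+\colon v[l':A\cdot g]\to w[l:A]\quad\text{with}\quad
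\iota g^+=g\iota'\quad\text{and}\quad l\cdot g^+=l'.
\]
By these two equations, $g^+$ is a state morphism for the heaps
$h'\oplus(l'\mapsto a\cdot g)$ and $h\oplus(l\mapsto a)$. They also give
\[
(k\cdot g)(\iota',l')=k(\iota g^+,l\cdot g^+)=k(\iota,l)\cdot g^+.
\]
So the value at $v$, computed with $l'$, is the restriction of the value at $w$,
computed with $l$. For $g=\id$ this is independence of $l$. In general it is
invariance.

Each of the three operations evaluates its continuation once, on some heap.
Hence it commutes with $\delta$ by \eqref{eq:delta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The structure has been defined above. It is built from closed types and from
maps defined in the generic context $A:\Un_\infty$. So it is stable under
substitution and independent of $i$. It remains to check the equations and the
last claim.

Equation (W1) is functoriality of $\later$, and (W2) is the condition defining
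$TA$. For the others it suffices, by Lemma~\ref{lem:intoR}, to apply both sides
to a continuation $k$ at a world $w$ and to evaluate on a heap $h$.

Equation (S1) follows from $h[l\mapsto h(l)]=h$. Both sides of (S2) give
$k(a)\run{h[l\mapsto a]}$. Both sides of (S3) give $k()\run{h[l\mapsto b]}$. Both
sides of (S4) give $k(\iota,l)\run{h\oplus(l\mapsto b)}$. The left-hand side of
(S5) gives $(k()\cdot\iota)\run{h\oplus(l\mapsto a)}$, which equals $k()\run{h}$
because $\iota$ is a state morphism within one stage. Equation (S6) holds
because $l\notin\Loc(w)$ and $l'\in\Loc(w)$.

In (S7), reads and writes at distinct locations clearly commute. An allocation
commutes with a read or write at $l'\in\Loc(w)$ because
\[
(h\oplus(l\mapsto a))(l')=h(l')\cdot\iota,\qquad
(h\oplus(l\mapsto a))[l'\mapsto b\cdot\iota]=h[l'\mapsto b]\oplus(l\mapsto a).
\]
Consider finally two allocations, with initial values $a$ and $a'$. By
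Lemma~\ref{lem:ops} we may use the same fresh location $l$ for $a$, and the same
$l'$ for $a'$, on both sides. The two sides then give
$k(\iota_s,(l,l'))\run{h_s}$ for $s=1,2$. Here $\iota_s\colon w_s\to w$ adds the
two cells in one of the two orders, and $h_s$ consists of the restrictions of
$h$, $a$ and $a'$ along $\iota_s$. Two applications of Lemma~\ref{lem:extend}(2)
give a morphism $g\colon w_2\to w_1$ that fixes every location and satisfies
$\iota_1g=\iota_2$. It is a state morphism $(w_2,h_2)\to(w_1,h_1)$, and
$k(\iota_2,(l,l'))=k(\iota_1,(l,l'))\cdot g$. So the two sides agree.

For the last claim, let $\chi\colon X\to\Omega_\St$ be a map of $\St$. Define
$e_\chi\colon TX\to R$ by $e_\chi(m)=m(\cst\circ\eta\circ\chi)$. By the
definition of $\wait$, this is a homomorphism of $\later$-algebras. The
homomorphisms $e_\chi\circ j$ and $\cst\circ L\chi$ agree on $X$, so they are
equal. As $\cst$ is monic, it is enough to show that the maps $L\chi$ are
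jointly monic. Elements in different summands of $LX(n)$ are separated by any
$L\chi$. Distinct elements $x,y$ of a summand $X(m)$ are separated by taking for
$\chi$ the characteristic map of the subobject of $X$ generated by $x$.
\end{proof}

\begin{rem}
The theorem would fail for ordinary Hofmann--Streicher universes. Let $X$ be the
first universe of $\St$, regarded as a type in $\Un_1$. By (S2), (S4) and (S5),
\[
(l\gets\allc\,b;\ \wrt\,l\,a;\ \rd\,l)=\ret\,a.
\]
Since $\ret$ is monic on $\later X$, the map $a\mapsto\lambda l.\,\wrt\,l\,a$
embeds $\later X$ into $\RefT\,X\to T1$, which lies in $\Un_0$. If the first
universe had the same bound $\kappa$ at all stages, $\later X$ would have
$\kappa$ elements at stage $2$, and no such embedding could exist.
\end{rem}

\section{Application to Denotational Semantics}\label{sec:app}

We now interpret the language of~\cite[Section~3.1]{BMSS}. The interpretation is
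written in the type theory of Theorem~\ref{thm:main}. The model itself is used
only to prove adequacy.

\subsection{Language}

The types, terms and values of $\Fmuref$ are
\begin{align*}
\tau&::=\alpha\mid1\mid\tau\times\tau\mid\tau\to\tau\mid\mu\alpha.\tau\mid
\forall\alpha.\tau\mid\kw{ref}\,\tau\\
t&::=x\mid l\mid()\mid(t,t)\mid\kw{fst}\,t\mid\kw{snd}\,t\mid\lambda x.t\mid t\,t
\mid\kw{fold}\,t\mid\kw{unfold}\,t\\
&\qquad\mid\Lambda\alpha.t\mid t[\tau]\mid\kw{ref}\,t\mid{!t}\mid t:=t\\
v&::=x\mid l\mid()\mid(v,v)\mid\lambda x.t\mid\kw{fold}\,v\mid\Lambda\alpha.t
\end{align*}
The typing rules are standard, and terms are understood to carry enough
annotations to determine their derivations. Locations are typed by a store
typing $\Sigma$, a finite map from locations to closed types.

We use the usual left-to-right call-by-value reduction on configurations $(t,s)$
of a term and a store. It satisfies progress and preservation. A step is
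\emph{costly} if its redex has the form $\kw{unfold}(\kw{fold}\,v)$,
$(\Lambda\alpha.t)[\sigma]$ or ${!l}$. All other steps are \emph{free}.

\subsection{Interpretation of types and terms}

Type variables range over $\Un_0$, and each type denotes an element of $\Un_0$:
\begin{align*}
\den{\alpha}\varphi&=\varphi(\alpha),&
\den{\tau\to\sigma}\varphi&=\den\tau\varphi\to T(\den\sigma\varphi),\\
\den{1}\varphi&=1,&
\den{\kw{ref}\,\tau}\varphi&=\RefT(\den\tau\varphi),\\
\den{\tau\times\sigma}\varphi&=\den\tau\varphi\times\den\sigma\varphi,&
\den{\forall\alpha.\tau}\varphi&=\later\textstyle\prod_{A:\Un_0}T(\den\tau\varphi[\alpha\mapsto A]).
\end{align*}
The product in the last clause lies in $\Un_1$, so the type lies in $\Un_0$ by
Theorem~\ref{thm:resize}(3). We define $\den{\mu\alpha.\tau}\varphi$ to be the
unique $A:\Un_0$ with $A=\later(\den\tau\varphi[\alpha\mapsto A])$, as given by
Corollary~\ref{cor:rec}. Induction on $\tau$ shows that
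$\den{\tau[\sigma/\alpha]}\varphi=\den\tau\varphi[\alpha\mapsto\den\sigma\varphi]$.

A term of type $\tau$ denotes an element of $T\den\tau$, in a context with one
variable for each of its type variables, term variables and locations. A
location $l$ is treated as a variable of type $\kw{ref}\,\Sigma(l)$. Variables,
unit, pairs and functions are interpreted by Moggi's call-by-value
translation~\cite{Moggi}. The other clauses are
\begin{align*}
\den{\kw{fold}\,t}&=x\gets\den t;\ \ret(\nxt\,x),&
\den{\kw{unfold}\,t}&=x\gets\den t;\ \wait\,x,\\
\den{\Lambda\alpha.t}&=\ret(\nxt(\lambda\alpha.\den t)),&
\den{t[\sigma]}&=x\gets\den t;\ g\gets\wait\,x;\ g\den\sigma,\\
\den{\kw{ref}\,t}&=x\gets\den t;\ \kw{new}\,x,&
\den{!t}&=l\gets\den t;\ \kw{get}\,l,
\end{align*}
and $\den{t:=t'}=(l\gets\den t;\ x\gets\den{t'};\ \kw{set}\,l\,x)$.

Structural induction and the monad laws give the usual properties of such a
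translation. Each value satisfies $\den v=\ret\,\val v$ for a term $\val v$ built
without sequencing at the top level. For example
$\val{\kw{fold}\,v}=\nxt\,\val v$. The interpretation commutes with substitution
of values and of types. For an evaluation context $E$,
\begin{equation}\label{eq:ectx}
\den{E[t]}=(x\gets\den t;\ \den{E[x]}).
\end{equation}

\subsection{Adequacy}

Let $\done=\lambda x.\,\cst(\eta\top)$, and let $\emptyset_n$ be the world of
stage $n$ without locations. For a closed term $t$ without locations put
\[
\obs_n(t)=(\den t_{\emptyset_n}\,\done)\run{\emptyset}\in D(n).
\]

\begin{thm}\label{thm:adequacy}
Let $t$ be a closed well-typed term without locations, started in the empty
store. If $t$ terminates after exactly $k$ costly steps, then
$\obs_n(t)=\delta^k(\eta\top)$ for all $n$. If $t$ does not terminate, then
$\obs_n(t)=\bot$ for all $n$. Hence $\den t$ determines whether $t$ terminates,
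and at what cost. Terms with equal denotations are contextually equivalent.
\end{thm}

We first prove two lemmas. Let $s$ be a store with typing $\Sigma$. A
\emph{realization} of $s$ is a state $(w,h)$ together with pairwise distinct
locations $e_l\in(\RefT\den{\Sigma(l)})(w)$, one for each $l$ in the domain of
$\Sigma$, such that
\[
h(e_l)=\nxt(\val{s(l)}_w(e)).
\]
For a closed term $t$ typed under $\Sigma$, put
$\out(t,w,h,e)=(\den t_w(e)\,\done)\run h$.

\begin{lem}\label{lem:sim}
Suppose that a well-typed configuration $(t,s)$ steps to $(t',s')$ and that
$(w,h,e)$ realizes $s$. Then $s'$ has a realization $(w',h',e')$ with $|w'|=|w|$
and
\[
\out(t,w,h,e)=\delta^c(\out(t',w',h',e')),
\]
where $c=1$ if the step is costly and $c=0$ otherwise.
\end{lem}

\begin{proof}
Write $t=E[t_0]$ with $t_0$ the redex. By \eqref{eq:ectx}, the left-hand side is
$(\den{t_0}_w(e)\,k)\run h$, where $k$ is the value at $(w,e)$ of the term
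$\lambda x.\,\den{E[x]}\,\done$.

Suppose $t_0$ reduces to $t_0'$ without using the store. If the step is free, the
substitution properties give $\den{t_0}=\den{t_0'}$. If it is costly, they give
$\den{t_0}=(\stp;\ \den{t_0'})$, by \eqref{eq:wait}. We keep the realization and
use \eqref{eq:delta}.

If $t_0={!l}$, then \eqref{eq:read} passes $h(e_l)=\nxt(\val{s(l)}_w(e))$ to
$\wait$. By \eqref{eq:wait} and \eqref{eq:delta}, the result is
$\delta\big(k(\val{s(l)}_w(e))\run h\big)$. Again we keep the realization.

If $t_0$ is $l:=v$, use \eqref{eq:write} and take
$h'=h[e_l\mapsto\nxt(\val v_w(e))]$. This realizes $s'$ because the locations in
$e$ are distinct.

If $t_0=\kw{ref}\,v$ with $v:\sigma$, use \eqref{eq:alloc}. For a fresh $l^*$,
take $w'=w[l^*:\den\sigma_w]$ and $h'=h\oplus(l^*\mapsto\nxt(\val v_w(e)))$. Let
$e'$ extend $e\cdot\iota$ by sending the new location to $l^*$. Since denotations
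commute with restriction along $\iota$, this is a realization of $s'$, and
$k(\iota,l^*)=\den{t'}_{w'}(e')\,\done$.
\end{proof}

\begin{lem}\label{lem:free}
A well-typed configuration has no infinite sequence of free steps.
\end{lem}

\begin{proof}
We translate into the simply typed $\lambda$-calculus with products and unit. On
closed types, $(-)^\circ$ commutes with $1$, $\times$ and $\to$, and sends
recursive, universal and reference types to $1$. On terms without free type
variables it commutes with the simply typed constructs, and
\begin{gather*}
l^\circ=(\Lambda\alpha.t)^\circ=(),\qquad
(\kw{fold}\,t)^\circ=(\kw{ref}\,t)^\circ=(\lambda x.())\,t^\circ,\\
(t:=t')^\circ=(\lambda x.\lambda y.())\,t^\circ\,t'^\circ.
\end{gather*}
Each of $\kw{unfold}\,t$, $t[\sigma]$ and ${!t}$ is sent to $z\,t^\circ$, where
$z$ is a fixed fresh variable of the appropriate type. The translation preserves
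typing and substitution. It does not erase the hole of an evaluation context,
since holes never occur under $\Lambda$. So each free step becomes at least one
$\beta$-step, and strong normalization gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adequacy}]
Start from the realization of the empty store at $\emptyset_n$ and apply
Lemma~\ref{lem:sim} along the reduction sequence. For a value, $\out$ equals
$\eta\top$. This proves the first claim.

If $t$ does not terminate, the sequence is infinite by progress and
preservation. It contains infinitely many costly steps by Lemma~\ref{lem:free}.
So $\obs_n(t)=\delta^n(d)$ for some $d\in D(n)$, and this equals $\bot$.

For $n>k$, the element $\delta^k(\eta\top)$ lies in the summand
$\Omega_\St(n-k)$ of $D(n)$. So the possible sequences $(\obs_n(t))_n$ are
pairwise distinct. The last claim follows because the interpretation is
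compositional.
\end{proof}

\section{General Models of Guarded Recursion}\label{sec:general}

We now show that the phenomenon of Section~\ref{sec:univ} characterizes L\"ob
induction. In this section, assumptions on cardinals are stated where they are
used.

Let $\Et$ be a Grothendieck topos, let $\later\colon\Et\to\Et$ preserve finite
limits, and let $\nxt\colon\id\to\later$ be a natural transformation. As
in~\cite[Section~6.2]{BMSS}, a subobject $M$ of $X$ gives a subobject $\lp M$,
the pullback of $\later M$ along $\nxt_X$. This operation commutes with pullback,
so it is induced by a map $\lp\colon\Omega\to\Omega$. Preservation of finite
limits and naturality give the internal laws
\[
p\to\lp p,\qquad \lp(p\wedge q)\leftrightarrow\lp p\wedge\lp q,\qquad
\lp(x=y)\leftrightarrow\nxt\,x=\nxt\,y.
\]
In particular $\lp$ is monotone. \emph{L\"ob induction} is the statement
$\forall q.\,(\lp q\to q)\to q$.

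\begin{defi}
Given a map $p\colon E\to U$, call its pullbacks \emph{small}, and call an object
$X$ small if $X\to1$ is. We say that $p$ is a \emph{universe} if all
monomorphisms and the objects $N$ and $\Omega$ are small, and small maps are
closed under composition and under dependent product along small maps.

A universe is \emph{local} if a map is small whenever its pullbacks along a
jointly epimorphic family are. It \emph{contains itself later} if the map
$\later p$ and the object $\later U$ are small.
\end{defi}

\begin{thm}\label{thm:equiv}
If $\Et$ has a universe that contains itself later, then L\"ob induction holds in
$\Et$. If there is a proper class of inaccessible cardinals, the converse holds
as well.
\end{thm}

L\"ob induction holds in every topos that models guarded recursive terms
\cite[Section~6.2]{BMSS}. So the converse applies to all Grothendieck toposes of
this kind, including the sheaf models of~\cite[Section~8]{BMSS}. For
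$\later=\id$, L\"ob induction proves $\bot$, and the first statement becomes the
inconsistency of $\kw{Type}:\kw{Type}$.

\subsection{From universes to L\"ob induction}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:equiv}]
Let $Z=\sum_{u:U}\Omega^{E_u}$. The projection $Z\to U$ is small. Since $\later$
preserves pullbacks, $\later Z\to\later U$ is a pullback of $\later p$, and so is
small. Hence $V=\later Z$ is small, say $V\cong E_v$ with $v\colon1\to U$.

The fibre of $Z$ over $v$ gives a monomorphism $m\colon\Omega^V\to Z$. Put
\[
i=\nxt\circ m=\later m\circ\nxt\colon\Omega^V\to V.
\]
As $\later m$ is monic, $i(S)=i(S')$ implies $\lp(S=S')$.

Now argue internally. Let $q$ satisfy $\lp q\to q$, and define
\[
C=\{\,x:V\mid\forall S:\Omega^V.\ \big(x=i(S)\wedge\lp(x\in S)\big)\to q\,\}.
\]
Let $\psi$ be the proposition $i(C)\in C$. Taking $S=C$ shows that $\psi$ implies
$\lp\psi\to q$. Conversely, assume $\lp\psi\to q$. If $i(C)=i(S)$ and
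$\lp(i(C)\in S)$, then $\lp(C=S)$, hence $\lp\psi$, hence $q$. So $\psi$ holds. We
have shown
\[
\psi\leftrightarrow(\lp\psi\to q).
\]
Since $\psi\to\lp\psi$, this gives $\psi\to q$. By monotonicity
$\lp\psi\to\lp q$, and therefore $\lp\psi\to q$. Thus $\psi$ holds, and so does
$q$.
\end{proof}

\subsection{From L\"ob induction to universes}

We use the following result of Gratzer, Shulman and Sterling~\cite{GSS}. For
every sufficiently large inaccessible $\kappa$, the class $\Ks_\kappa$ of
relatively $\kappa$-compact maps of $\Et$ is the class of small maps of a local
universe $\pi_\kappa$. This universe satisfies \emph{realignment}: if
$q\colon Y\to I$ is in $\Ks_\kappa$ and $J$ is a subobject of $I$, then every
cartesian square from the restriction $q|_J$ to $\pi_\kappa$ extends to a
cartesian square from $q$ to $\pi_\kappa$. The classes $\Ks_\kappa$ increase with
$\kappa$, and each map of $\Et$ belongs to $\Ks_\kappa$ for all large enough
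$\kappa$.

\begin{proof}[Proof of the second part of Theorem~\ref{thm:equiv}]
Define subterminal objects by $O_0=0$, $O_{\alpha+1}=\later O_\alpha$, and joins
at limit ordinals. The chain increases because of $\nxt$. There is only a set of
subterminals, so $O_{\gamma+1}=O_\gamma$ for some $\gamma$. L\"ob induction gives
$O_\gamma=1$.

For a map $q$, write $q\times O$ for $q\times\id_O$. By recursion on
$\alpha\leq\gamma$ we choose increasing, sufficiently large inaccessibles
$\kappa_\alpha$. With them we construct a chain of maps
$p_\alpha\colon E_\alpha\to U_\alpha$, connected by cartesian squares, such that:
\begin{enumerate}
\item[(a)] $U_\alpha\to1$ factors through $O_\alpha$, and for $\beta<\alpha$ the
connecting square identifies $p_\beta$ with $p_\alpha\times O_\beta$;
\item[(b)] $p_\alpha\in\Ks_{\kappa_\alpha}$;
\item[(c)] $\later p_\alpha$ and $\later U_\alpha\to1$ belong to
$\Ks_{\kappa_{\alpha+1}}$;
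\item[(d)] if $q\times O_{\alpha+1}\in\Ks_{\kappa_{\alpha+1}}$, then every
cartesian square $q\times O_\alpha\to p_\alpha$ extends to a cartesian square
$q\times O_{\alpha+1}\to p_{\alpha+1}$.
\end{enumerate}
Conditions (c) and (d) are required for $\alpha<\gamma$.

Start with $p_0=\id_0$. At a limit ordinal, take the colimit of the chain and any
larger inaccessible. Then (a) holds because $-\times O_\beta$ preserves colimits,
and (b) holds by locality.

For the successor step, choose $\kappa=\kappa_{\alpha+1}$ large enough for (c).
Let $V$ be the codomain of $\pi_\kappa$, and write $O=O_\alpha$. By (b) there is
a cartesian square $p_\alpha\to\pi_\kappa$, with base map $c\colon U_\alpha\to V$.
Let $U'$ be the pullback of $c^O\colon U_\alpha^O\to V^O$ along the canonical map
$V\to V^O$. Put $U_{\alpha+1}=U'\times O_{\alpha+1}$, and let $p_{\alpha+1}$ be
the pullback of $\pi_\kappa$ along $U_{\alpha+1}\to V$.

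Then (b) is immediate. For any $X$ the map $X\times O\to X^O\times O$ is an
isomorphism. Hence $U_{\alpha+1}\times O\cong U_\alpha$ over $V$, and the chosen
square identifies $p_{\alpha+1}\times O$ with $p_\alpha$. This proves (a).

For (d), let $I$ be the codomain of $q\times O_{\alpha+1}$, and let the given
square have base map $a\colon I\times O\to U_\alpha$. Compose it with
$p_\alpha\to\pi_\kappa$. By realignment the composite extends to a cartesian
square $q\times O_{\alpha+1}\to\pi_\kappa$, with base map $b\colon I\to V$. Since
$b$ restricts to $ca$ on $I\times O$, the map $b$ and the transpose of $a$ define
a map $I\to U'$, and so a map $I\to U_{\alpha+1}$. The square factors through
$p_{\alpha+1}$ along this map, which gives the required extension.

Now let $p=p_\gamma\colon E\to U$. We claim that
\begin{equation}\label{eq:small}
q\text{ is a pullback of }p\quad\Longleftrightarrow\quad
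q\times O_\alpha\in\Ks_{\kappa_\alpha}\text{ for all }\alpha\leq\gamma.
\end{equation}
The implication from left to right follows from (a) and (b). For the converse,
construct compatible cartesian squares $q\times O_\alpha\to p_\alpha$ by
recursion, using (d) at successors and colimits at limits. The square obtained at
a limit $\alpha$ is cartesian because it is so over each $O_\beta$ with
$\beta<\alpha$, and these cover $O_\alpha$.

The operation $-\times O_\alpha$ is pullback along $O_\alpha\to1$. So it
preserves monomorphisms, composites and dependent products. Since each
$\pi_{\kappa_\alpha}$ is a universe, \eqref{eq:small} shows that $p$ is a
universe. Finally, as $\later$ preserves products,
\[
\later p\times O_{\alpha+1}\cong\later(p\times O_\alpha)\cong\later p_\alpha,
\qquad \later U\times O_{\alpha+1}\cong\later U_\alpha.
\]
By (c), the maps $\later p$ and $\later U\to1$ satisfy the condition in
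\eqref{eq:small} at successor ordinals. They satisfy it trivially at $0$, and at
limits by locality. So both are small.
\end{proof}

\subsection{The need for inaccessible cardinals}

An ordinary universe in $\St$ can be built from one inaccessible cardinal. For a
universe that contains itself later, this is not enough.

\begin{prop}\label{prop:cardinals}
The topos $\St$ has a local universe that contains itself later if and only if
there are infinitely many inaccessible cardinals.
\end{prop}

\begin{proof}
Given inaccessibles $\kappa_1<\kappa_2<\cdots$, define $\Un_0$ as in
Section~\ref{sec:univ}, with $\kappa_{n,0}=\kappa_n$. A map is a pullback of its
generic family exactly when, for every $n$, its fibres at stage $n$ have size
below $\kappa_n$. This condition is local. The proof of
Theorem~\ref{thm:resize} shows that we obtain a universe $p$ with $\later p$
small, and that $\Un_0(n)\subseteq V_{\kappa_n}$. So $\later\Un_0$ is small too.

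Conversely, let $p\colon E\to U$ be a local universe that contains itself later.
For a set $S$, let $\nabla_nS$ be the object that is $S$ at stage $n$, a singleton
at earlier stages, and empty at later ones. Then $y_n=\nabla_n1$ is representable
and subterminal. So $\nabla_nS$ is small exactly when $\nabla_nS\to y_n$ is.
Subobjects of small objects are small, and up to isomorphism there is only a set
of small objects. Hence there is a cardinal $\lambda_n$ such that $\nabla_nS$ is
small if and only if $|S|<\lambda_n$.

The object $\nabla_1\mathbb N$ is a subobject of $N$, so $\lambda_1$ is
uncountable. The functor $\later$ preserves small objects, and
$\later\nabla_nS=\nabla_{n+1}S$. So $\lambda_n\leq\lambda_{n+1}$. Since
$(\nabla_n2)^{\nabla_nS}\times y_n\cong\nabla_n(2^S)$, each $\lambda_n$ is a
strong limit.

For regularity, let $I$ be nonempty, and let $I$ and the sets $S_i$, $i\in I$,
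have size below $\lambda_n$. The elements of $I$ give a jointly epimorphic family
of maps $y_n\to\nabla_nI$. The pullbacks of
$\nabla_n(\coprod_iS_i)\to\nabla_nI$ along them are the small maps
$\nabla_nS_i\to y_n$. By locality and composition, $\nabla_n(\coprod_iS_i)$ is
small. Thus $\lambda_n$ is inaccessible.

Let $X$ be small, and put $X(0)=1$. Each fibre $S$ of $X(n)\to X(n-1)$ gives a
subobject $\nabla_nS$ of $X$, so $|S|<\lambda_n$. By induction and regularity,
$|X(n)|<\lambda_n$.

The maps $\nabla_n\mu\to y_n$, for cardinals $\mu<\lambda_n$, are pairwise
non-isomorphic pullbacks of $p$. Hence $|U(n)|\geq\lambda_n$. As $\later U$ is
small,
\[
\lambda_n\leq|U(n)|=|(\later U)(n+1)|<\lambda_{n+1}.
\]
So the $\lambda_n$ are infinitely many distinct inaccessibles.
\end{proof}

\section{Conclusion and Future Work}

Guarded recursion resolves circularities of size as well as circularities of
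definition. This suffices to model general references at every level of a
hierarchy of universes, and to give an adequate denotational semantics of
$\Fmuref$, by presheaves over a category internal to the topos of trees.

The model has limitations. Like other guarded denotational models it counts
steps, so it is not fully abstract for ordinary contextual equivalence. Its
logic is intuitionistic, so it does not justify references in a type theory with
classical axioms. We have not imposed relational parametricity on the product
that interprets $\forall$. It would be useful to combine the construction with
parametricity and with a relation that ignores steps.

Our universes are also not closed under the passage from guarded to coinductive
types by global sections. In $\St$, the small object $\later\Un_0$ has the same
global elements as $\Un_0$, and the constant object on these is not in $\Un_0$.
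How best to combine the two ideas in a type theory with clocks remains open.

Finally, we have treated only extensional type theory and its semantics. We leave
for future work an intensional calculus with the rule $\later A:\Un_0$ and
decidable type checking, and a univalent version of Theorem~\ref{thm:main}.

\end{document}
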